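# A leading-term proof that the tagged skein algebra is the upper cluster algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Li proved that the tagged skein algebra of a closed surface with at least two punctures equals its upper cluster algebra, and that the cluster variety fills its spectrum up to codimension two. That proof relies on the Gorenstein property of theta-function algebras, on local acyclicity, and on a dimension estimate. We give a short proof that uses none of these. A universally Laurent function is expanded in curve systems by repeatedly subtracting its leading term in the Fenchel–Nielsen twist variables. The same argument proves the once-punctured equality that Li left conditional.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g$ with $p\ge1$ punctures, where $p\ge4$ if $g=0$. Each tagged triangulation of $\Sigma$ gives a cluster, and hence a torus. Glue all these tori along their maximal overlaps to obtain a scheme $\mathcal A$, and put $U=\Gamma(\mathcal A,\mathcal O_{\mathcal A})$.

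For $p\ge2$, $\mathcal A$ is the cluster variety and $U$ is the upper cluster algebra. For $p=1$, the plain and the notched triangulations form two mutation classes, and $\mathcal A$ is the enlarged cluster variety $\widetilde{\mathcal A}$ of [Li]. Let $Sk^{ta}(\Sigma)$ be the tagged skein algebra over $\mathbb C$.

**Theorem.** For every such $\Sigma$:

1. The natural map $Sk^{ta}(\Sigma)\to U$ is an isomorphism. The tagged curve systems form a basis of $U$, and so do the tagged bracelets.
2. $Sk^{ta}(\Sigma)$ is a finitely generated normal domain. The map $\mathcal A\to\operatorname{Spec}Sk^{ta}(\Sigma)$ is an open immersion of integral Noetherian schemes, and its complement has codimension at least two.

For $p\ge2$ the tagged bracelets are the theta functions [MQ], so these too form a basis of $U$. This is the full Fock–Goncharov conjecture for $\mathcal A$. Theta functions play no role in the proof of the Theorem.

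### Previous results

The surjectivity in (1) was conjectured by Fock and Goncharov [FG, §12]. Injectivity and finite generation are in [MW, MQ, KMW]. Li [Li, Theorem 1.1 and Corollary 1.2] proved the Theorem for $p\ge2$, and the statement about the open immersion for $p=1$. I know of no other proof. Li's argument has three main inputs.

* **Serre's condition $S_2$ for $Sk^{ta}(\Sigma)$.** This is deduced from the Gorenstein theorem of Gross–Hacking–Keel–Kontsevich [GHKK], the Donaldson–Thomas transformations of Goncharov–Shen [GS], and the comparison of bracelets with theta functions by Mandel–Qin [MQ].
* **Equality of cluster and upper cluster algebras after cutting along an arc.** This uses local acyclicity [Mu1, Mu2, MSp] and the theorem of Canakci–Lee–Schiffler on once-marked surfaces [CLS].
* **A height bound for the ideal generated by arcs.** This is proved by filling punctures and estimating a Gelfand–Kirillov dimension.

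### What is new

We replace these inputs by two elementary lemmas and an induction. Lemma 1 says that a power of any simple arc clears the denominator of an element of $U$. It also follows from the second input above, but we prove it directly from the Plücker relation. Lemma 2 computes leading terms by multiplying $2\times2$ matrices. The new step is the division argument in Section 5, which makes both $S_2$ and the dimension estimate unnecessary.

The proof is the same for all $g$ and $p$. In particular it gives (1) and normality for $p=1$, which remained conditional on $S_2$ in [Li, §7]. For related work on the once-punctured torus, see [Zh]. Injectivity and finite generation are reproved along the way.

We quote only the standard dictionary between curves, lambda lengths and clusters (Section 2), and the coordinates of Fenchel–Nielsen and Dehn–Thurston (Section 4).

### Borrowed ideas

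Inverting one arc is Li's strategy, following Muller. Step 2 of Lemma 1 is the argument for isolated seeds in [Mu2]. Vanishing patterns like those in Step 1 occur in the study of deep points [BM, Be]. Charles and Marché [CM] proved linear independence of multicurves by expanding along twist flows, and Lemma 2 is a hyperbolic version of their computation that allows arcs. Related leading-term arguments appear in [MS, DS, BKL].

## 2. The standard dictionary

### Curves as functions

Let $\mathcal T$ be the decorated Teichmüller space [Pe]. A point of $\mathcal T$ is a marked complete finite-area hyperbolic structure on $\Sigma$, together with a horocycle at each puncture $j$, of length $v_j>0$.

An *arc* is a nontrivial homotopy class of paths between punctures. A *loop* is a noncontractible, nonperipheral closed curve. Neither need be simple, and both are represented by geodesics. We identify them with functions on $\mathcal T$:

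* a loop of length $\ell$ is the function $2\cosh(\ell/2)$;
* an arc of signed length $\ell$ between its horocycles is the function $e^{\ell/2}$.

Lift the holonomy, continuously on $\mathcal T$, to $\rho:\pi_1\Sigma\to SL_2(\mathbb R)$. Horocycles in the hyperbolic plane correspond to nonzero vectors of $\mathbb R^2$ up to sign. So each lift of a puncture carries a vector $w$, which we choose continuously on $\mathcal T$. Up to sign, the functions $\det(w,w')$ are the arcs and $0$, and the traces of $\rho$ are the loops and $2$. Any three vectors satisfy
$$\det(w_1,w_2)\,w_3=\det(w_1,w_3)\,w_2-\det(w_2,w_3)\,w_1. \tag{1}$$

We use three standard skein identities [Pe, FT, RY]. A quadrilateral with consecutive sides $a,b,c,d$ and diagonals $x,x'$ gives
$$xx'=ac+bd. \tag{2}$$
A digon with sides $a,b$, one interior puncture $Q$, and radii $x,y$ joining $Q$ to its vertices gives
$$v_Q\,xy=a+b. \tag{3}$$
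This includes the once-punctured monogon, for which $b=0$ and $x=y$. Finally, consider a pair of pants with a cusp $Q$ and other ends $c',c''$. The simple arc $\beta$ from $Q$ to $Q$ that separates $c'$ from $c''$ satisfies
$$v_Q\,\beta=c'+c'', \tag{4}$$
where an end that is a cusp has the value $2$.

### Weights and tags

A function on $\mathcal T$ has *weight* $n\in\mathbb Z^p$ if rescaling the horocycles by $v_j\mapsto u_j^{-2}v_j$ multiplies it by $\prod u_j^{n_j}$. The weight of an arc counts its ends at each puncture. Loops have weight $0$, and $v_j$ has weight $-2$ at $j$.

The *tag change* $\sigma_j$ replaces the horocycle of length $v_j$ by the one of length $1/v_j$. It multiplies a function of weight $n$ by $v_j^{n_j}$, and so reverses the sign of $n_j$. We write $\sigma$ for any product of the $\sigma_j$. Notching one end of an arc at $j$ means multiplying the arc by $v_j$.

A *curve system* is a finite multiset of pairwise noncrossing simple arcs and simple loops, identified with the product of its members. Simple arcs are allowed to bound once-punctured monogons. A *tagged curve system* is a curve system $\gamma$ with a choice of tag at each puncture that it meets. Its function is $\sigma(\gamma)$, where $\sigma$ changes the tags at the notched punctures.

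### The skein algebra

The classical Roger–Yang algebra is spanned over $\mathbb C[v_1^{\pm1},\dots,v_p^{\pm1}]$ by immersed diagrams of curves, subject to the following relations.

* A crossing is the sum of its two smoothings.
* The product of $v_j$ with two ends at $j$ is the sum of the two ways of joining them around $j$.
* A simple contractible closed curve, peripheral closed curve, or contractible arc equals $-2$, $2$, or $0$, respectively.

Sending curves to their functions, with suitable signs for nonsimple curves, is an algebra homomorphism [RY, Theorem 1.2]. The subalgebra generated by loops and tagged arcs is $Sk^{ta}(\Sigma)$. Let $R$ be its image in the functions on $\mathcal T$.

The algebra $Sk^{ta}(\Sigma)$ is spanned by tagged curve systems, and it contains all arcs, simple or not, with all taggings. Indeed, a product of such arcs and of loops has the form $D\prod v_j^{k_j}$, where the diagram $D$ has $e_j\ge k_j\ge0$ ends at $j$. If $0<k_j<e_j$, the second relation replaces $(k_j,e_j)$ by $(k_j-1,e_j-2)$. So we may assume $k_j\in\{0,e_j\}$ for all $j$. Smoothing the crossings then leaves tagged curve systems. By the monogon case of (3), these are products of loops and of tagged arcs in the strict sense of [FST].

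Consequently $R=\bigoplus_n R_n$ is graded by weight and stable under tag changes. Moreover,
$$\text{for } n\in\mathbb N^p,\ R_n \text{ is spanned by the (untagged) curve systems of weight } n. \tag{5}$$

### Clusters

The arcs of an ideal triangulation $T$ are coordinates on $\mathcal T$ [Pe]. Let $L_T$ be their Laurent polynomial ring over $\mathbb C$. The cluster of a tagged triangulation consists of the functions of its tagged arcs [FT, Chapter 8].

Up to tag changes, tagged triangulations are obtained from ideal ones as follows [FST]: in each self-folded triangle, with radius $x$ and inner puncture $Q$, replace the outer side $v_Qx^2$ by $v_Qx$. This does not change the Laurent ring. Hence
$$U=\bigcap_{\sigma,T}\sigma(L_T).$$
In particular $U=\bigoplus_n U_n$ is also graded by weight and stable under tag changes.

Applying (1) from triangle to triangle writes every vector $w$ as an $L_T$-linear combination of the two vectors at the ends of one lifted edge of $T$. So all arcs and loops lie in $L_T$. So does $v_j$, which is the sum of $a/(bc)$ over the corners of $T$ at $j$, with $a$ the opposite side and $b,c$ the adjacent sides [Pe]. Thus $R\subseteq L_T$, and tag changes give $R\subseteq U$.

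## 3. Any simple arc clears denominators

**Lemma 1.** *If $f\in U$ and $\alpha$ is a simple arc, then $\alpha^Nf\in R$ for some $N\ge0$.*

*Proof.* Suppose not. Then the ideal $J=\{x\in R: xf\in R\}$ contains no power of $\alpha$, so it lies in a prime ideal $\mathfrak p$ of $R$ with $\alpha\notin\mathfrak p$. Extend $\{\alpha\}$ to a maximal set $C$ of pairwise noncrossing simple arcs outside $\mathfrak p$, and cut $\Sigma$ along $C$. The sides of each piece $F$ lie outside $\mathfrak p$. By maximality, every simple arc in the interior of $F$ lies in $\mathfrak p$.

*Step 1: each piece is a triangle, a quadrilateral, or a once-punctured digon.*

Suppose that $F$ has an interior puncture $Q$. Push a side $a$ across $Q$, along an embedded path in $F$. This gives a simple path $b$ such that $a$ and $b$ bound a digon whose only interior puncture is $Q$. The radii $x,y$ are interior to $F$, so (3) gives
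$$a+b=x\cdot v_Qy\in\mathfrak p,$$
with $b=0$ if $b$ is contractible. Since $a\notin\mathfrak p$, we get $b\notin\mathfrak p$. So $b$ is neither contractible nor an interior arc. It is therefore a side of $F$, and $F$ is the digon.

Now suppose that $F$ has no interior puncture. We claim:

$(*)$ *No ideal triangle in $F$ has exactly one side on $\partial F$.*

Suppose a triangle has one side $a$ on $\partial F$ and interior sides $b,c$. The vertex opposite $a$ is an endpoint of some $d\in C$. Lift the triangle to vectors $w_1,w_2,w_3$, with $a$ joining $w_1$ and $w_2$. Lift $d$ so that it joins $w_3$ to a vector $w_4$. Applying $\det(\,\cdot\,,w_4)$ to (1) gives $ad\in bR+cR\subseteq\mathfrak p$. This contradicts $a,d\notin\mathfrak p$ and proves $(*)$.

Triangulate $F$ and take a triangle with a side on $\partial F$. If this triangle is not all of $F$, then by $(*)$ it has two sides $a,b$ on $\partial F$ and one interior side $x$. Together with the triangle across $x$, it forms a quadrilateral with consecutive sides $a,b,c,d$. The other diagonal $x'$ cuts this quadrilateral into triangles with sides $(b,c,x')$ and $(d,a,x')$. By $(*)$, both $c$ and $d$ lie on $\partial F$. So $F$ is this quadrilateral.

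*Step 2: $f\in R[C^{-1}]$.*

Let $\Lambda$ be the Laurent polynomial ring in the arcs of $C$. From each quadrilateral take its pair of diagonals $(x,x')$. From each digon take the two pairs $(x,v_Qy)$ and $(y,v_Qx)$. List all these pairs as $(x_i,x_i')$. Their members lie in $R$, and by (2) and (3) each $P_i=x_ix_i'$ is a nonzero element of $\Lambda$.

Choose one member from each pair. The chosen elements, together with $C$, are free Laurent generators of one of the rings $\sigma(L_T)$. For quadrilaterals this is clear. In a digon the four choices are
$$\{x,y\},\qquad \sigma_Q\{x,y\},\qquad \{x,v_Qx\},\qquad \{y,v_Qy\}.$$
The last two correspond to self-folded triangles, and $\sigma_Q$ affects nothing outside this digon. Thus $f$ is a Laurent polynomial over $\Lambda$ in the chosen elements, for every choice.

Write $f=\sum_k f_k\prod_i x_i^{k_i}$ with $f_k\in\Lambda$. Fix $k$, and substitute $x_i=P_i/x_i'$ throughout this sum for those $i$ with $k_i<0$. Distinct terms become multiples of distinct monomials in the new variables. The term indexed by $k$ becomes
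$$\Big(f_k\prod_{k_i<0}P_i^{k_i}\Big)\prod_{k_i\ge0}x_i^{k_i}\prod_{k_i<0}(x_i')^{-k_i}.$$
Since $f$ is Laurent over $\Lambda$ in the new variables, the bracket lies in $\Lambda$. So this term lies in $R[C^{-1}]$. As $k$ was arbitrary, $f\in R[C^{-1}]$.

Hence some product of arcs of $C$ lies in $J\subseteq\mathfrak p$, a contradiction. ∎

## 4. Leading terms

Fix a pants decomposition with cuffs $c_1,\dots,c_r$, where $r=3g-3+p$. The Fenchel–Nielsen lengths $\ell_i$ and twists $\tau_i$, together with the $v_j$, are coordinates on $\mathcal T$. Twists are measured as distances to the left. Put
$$\mu_i=e^{\ell_i/2},\qquad z_i=e^{\tau_i/2},\qquad\text{so that}\qquad c_i=\mu_i+\mu_i^{-1}.$$

Let $\mathcal E$ be the ring of complex-valued real-analytic functions of $(\ell,v)\in\mathbb R_{>0}^{r+p}$. It is a domain. Order $\mathbb Z^r$ lexicographically. For a nonzero $f\in\mathcal E[z_1^{\pm1},\dots,z_r^{\pm1}]$, let $\deg f\in\mathbb Z^r$ be its largest exponent. Let $\operatorname{in}(f)$ be the corresponding term, including its coefficient. Then $\operatorname{in}(ff')=\operatorname{in}(f)\operatorname{in}(f')$.

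The *type* of a curve system is $(n,m)\in\mathbb N^p\times\mathbb N^r$, where $n$ is its weight and $m_i$ is its geometric intersection number with $c_i$. Call a curve system *reduced* if none of its members is a cuff. Deleting cuffs does not change the type.

Let $\delta$ be reduced of type $(n,m)$, in minimal position with the cuffs. Take $t\in\mathbb Z^r$ with $t_i\ge0$ whenever $m_i=0$, and define $\delta_t$ as follows.

* If $m_i=0$, add $t_i$ copies of $c_i$.
* If $m_i>0$, cut the $m_i$ strands at $c_i$ and reconnect them after a shift of $t_i$ places to the left. A shift of $m_i$ places is a full Dehn twist.

The Dehn–Thurston theorem says that $t\mapsto\delta_t$ is a bijection onto the curve systems of type $(n,m)$. See [PH, §1.2], and [LS] for the version with arcs.

**Lemma 2.** *A curve system of type $(n,m)$ lies in $\mathcal E[z^{\pm1}]$ and has degree $m$. Moreover,*
$$\operatorname{in}(\delta_t)=\prod_{m_i>0}\mu_i^{t_i}\prod_{m_i=0}(\mu_i+\mu_i^{-1})^{t_i}\cdot\operatorname{in}(\delta). \tag{6}$$

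*Proof.* The copies of cuffs in $\delta_t$ give the second product. An arc that misses the cuffs is a positive element of $\mathcal E$ and does not depend on $t$.

The cuffs cut the remaining components into segments, whose homotopy classes in the pairs of pants do not depend on $t$. Replace each segment by the homotopic geodesic that meets the cuffs perpendicularly. Its length $d$, measured from the horocycle if it ends at a cusp, belongs to $\mathcal E$.

At each crossing with $c_i$, join the feet of the two consecutive perpendiculars by the path along $c_i$ that preserves the homotopy class of the curve. The signed length $s$ of this path, counted positively to the left, is $\tau_i$ plus an element of $\mathcal E$.

In the upper half-plane, take the unit vector at $\sqrt{-1}$ that points along the unit semicircle towards $1$. Translation forwards by $d$ and translation to the left by $s$ are given by
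$$H(d)=\begin{pmatrix}\cosh\frac d2&\sinh\frac d2\\ \sinh\frac d2&\cosh\frac d2\end{pmatrix},\qquad D(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}.$$
The horocycles at distance $d$ straight ahead and straight behind have vectors $e^{d/2}(1,\pm1)/\sqrt2$. Hence a loop with $k\ge1$ crossings equals
$$\operatorname{tr}\big(D(s_1)H(d_1)\cdots D(s_k)H(d_k)\big),$$
and an arc with $k\ge1$ crossings equals
$$\tfrac12e^{(d_0+d_k)/2}\begin{pmatrix}1&1\end{pmatrix}D(s_1)H(d_1)\cdots H(d_{k-1})D(s_k)\begin{pmatrix}1\\1\end{pmatrix}.$$

Expand these expressions and multiply over the components. The result is a linear combination of the functions $\exp(\frac12\sum\pm s)$, with one sign for each crossing. Its coefficients lie in $\mathcal E$ and do not depend on $t$. The coefficient of the term with all signs positive is a product of factors $\cosh(d/2)$ and $\frac12e^{(d_0+d_k)/2}$, so it is nonzero. This term has degree $m$, and every other term has smaller degree.

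It remains to see how $\sum s$ depends on $t$. Along a lift of $c_i$, number the strands consecutively from right to left by $k\in\mathbb Z$. Let $\xi_k$ and $\eta_k$ be the positions of their feet on the near and far sides, so that $\eta_{k+m_i}=\eta_k+\ell_i$. The crossings of $\delta_t$ with $c_i$ contribute
$$\sum_{k=1}^{m_i}(\eta_{k+t_i}-\xi_k)$$
to $\sum s$. Raising $t_i$ by one adds $\ell_i$ to this sum, and so multiplies the leading term by $\mu_i$. ∎

Let $K_m\subseteq\mathbb C[\mu_1^{\pm1},\dots,\mu_r^{\pm1}]$ be the ring of Laurent polynomials that are invariant under $\mu_i\mapsto\mu_i^{-1}$ for each $i$ with $m_i=0$. The multipliers in (6) form a basis of $K_m$.

So the leading terms of the curve systems of one type are linearly independent. In a nontrivial linear combination of curve systems of weight $n$, the terms of largest degree therefore cannot cancel. Together with (5), this proves the following.

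**Corollary 3.** *Let $n\in\mathbb N^p$.*

* (a) *The curve systems of weight $n$ form a basis of $R_n$.*
* (b) *If a nonzero element of $R_n$ has degree $m$, then there is a reduced curve system of type $(n,m)$. In particular $m\in\mathbb N^r$.*
* (c) *If $\delta$ is any reduced curve system of type $(n,m)$, then the leading terms of the elements of $R_n$ of degree $m$ are exactly the nonzero elements of $K_m\cdot\operatorname{in}(\delta)$.*

## 5. Proof of the Theorem

### Part (1)

We show that $U\subseteq R$. Both rings are graded and stable under tag changes, so it suffices to treat $f\in U_n$ with $n\in\mathbb N^p$.

Choose a pair of pants of our decomposition that has a cusp $Q$, and let $\beta$ be the arc in (4). Then
$$(c'+c'')^2=\beta\cdot v_Q^2\beta\in\beta R.$$
By Lemma 1, some power $h$ of $c'+c''$ satisfies $hf\in R_n$. This $h$ is a nonzero polynomial in the cuffs. So $h\in R_0$, $\operatorname{in}(h)=h$, and $h$ lies in every $K_m$.

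Keep $h$ fixed. We prove that every nonzero $f\in U_n$ with $hf\in R_n$ lies in $R_n$, by induction on $m=\deg(hf)$ in the well-ordered set $\mathbb N^r$.

By Corollary 3, there is a reduced curve system $\delta$ of type $(n,m)$, and
$$\operatorname{in}(hf)=\varphi\cdot\operatorname{in}(\delta)\qquad\text{with }0\ne\varphi\in K_m.$$
We claim that $h$ divides $\varphi$ in $K_m$.

Choose a simple arc $\alpha$ that does not cross $\delta$. If $\delta$ contains an arc, take that arc. Otherwise extend the loops of $\delta$ to a pants decomposition, and take an arc as in (4) for that decomposition. By Lemma 1, $\alpha^Nf\in R$ for some $N$. The product $\delta'=\alpha^N\delta$ is again a reduced curve system.

Taking leading terms in $h\cdot(\alpha^Nf)=\alpha^N\cdot(hf)$ gives
$$h\cdot\operatorname{in}(\alpha^Nf)=\varphi\cdot\operatorname{in}(\delta').$$
Thus $\alpha^Nf$ is an element of $R$ with the same weight and degree as $\delta'$. By Corollary 3(c), $\operatorname{in}(\alpha^Nf)=\psi\cdot\operatorname{in}(\delta')$ for a Laurent polynomial $\psi$ in the $\mu_i$. Hence $\varphi=h\psi$. Since $\varphi$ and $h$ have the symmetries that define $K_m$, so does $\psi$. This proves the claim.

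By Corollary 3(c) again, there is $f_1\in R_n$ with $\operatorname{in}(f_1)=\psi\cdot\operatorname{in}(\delta)$. Then $hf$ and $hf_1$ have the same leading term. So $h(f-f_1)\in R_n$ is zero or has degree less than $m$. By induction $f-f_1\in R_n$, and hence $f\in R_n$. This proves $R=U$.

The tagged curve systems span $Sk^{ta}(\Sigma)$. By Corollary 3(a) and tag changes, their functions are linearly independent in each weight. So $Sk^{ta}(\Sigma)\to R=U$ is an isomorphism, and the tagged curve systems form a basis.

A tagged bracelet is obtained from a tagged curve system by replacing the $k$th power of each loop by the monic Chebyshev polynomial of degree $k$ in that loop. This change is unitriangular, so the tagged bracelets also form a basis. ∎

### Part (2)

The remaining arguments are standard. The ring $R=U$ is an intersection of Laurent polynomial rings with a common fraction field, so it is a normal domain.

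*Finite generation.* Let $A_1,\dots,A_k$ be the images under $\rho$ of free generators of $\pi_1\Sigma$. In $SL_2$ we have the Cayley–Hamilton identities
$$A^{-1}=(\operatorname{tr}A)I-A,\qquad A^2=(\operatorname{tr}A)A-I,$$
$$AB+BA=(\operatorname{tr}A)B+(\operatorname{tr}B)A+(\operatorname{tr}AB-\operatorname{tr}A\operatorname{tr}B)I.$$
They write every word in the $A_i^{\pm1}$ as a linear combination of the $2^k$ products $M=A_{i_1}\cdots A_{i_s}$ with $i_1<\dots<i_s$. The coefficients are polynomials in the traces $\operatorname{tr}M$.

Fix one vector $w_j$ over each puncture $j$. Then all loops and arcs are polynomials in the finitely many elements $\operatorname{tr}M$ and $\det(w_i,Mw_j)$ of $R$. These elements and their tag changes generate $R$.

*The open immersion.* For a cluster $X$, let $\pi_X$ be the product of its variables. From $X\subseteq R\subseteq\mathbb C[X^{\pm1}]$ we get $R[\pi_X^{-1}]=\mathbb C[X^{\pm1}]$. So each cluster torus is a principal open subset of $\operatorname{Spec}R$. Since $\operatorname{Spec}R$ is separated, two of these tori meet exactly in their maximal overlap. Their union is therefore $\mathcal A$, which is thus an open subscheme of an integral Noetherian scheme.

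*Codimension.* We use the usual associated-prime argument, as does [Li, §3]. Suppose that a prime $\mathfrak p$ of height one lies outside $\mathcal A$. Then $\mathfrak p$ contains every $\pi_X$. Take $0\ne a\in\mathfrak p$. The prime $\mathfrak p$ is minimal over $aR$, hence associated to $R/aR$. So there is $b\in R\setminus aR$ with $b\mathfrak p\subseteq aR$.

Then $\pi_X\cdot b/a\in R$ for every $X$, which gives $b/a\in U=R$. This contradicts $b\notin aR$. Hence the complement of $\mathcal A$ has codimension at least two. ∎
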